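# How to Solve k-Center using Only a Noisy Comparison Oracle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clustering algorithms rely on pairwise distances, but often one can only ask which of two pairs of records is closer. We study $k$-center clustering of $n$ points when each answer is wrong with probability $p<1/2$ and repeating a query does not change its answer. Earlier constant-factor algorithms need large optimal clusters, $k\,\mathrm{polylog}\,n$ centers, or some exact distances.

For failure probability $\delta$, we obtain a 2-approximation with $k+O(\log(1/\delta))$ centers on every metric. If the optimal clusters have size $\Omega(\log(1/\delta))$, then $k$ centers suffice. Clusters of size $\Omega(\sqrt{\log(1/\delta)})$ already give a constant approximation with $k$ centers. All three bounds are tight. We also determine the query complexity of constant-factor approximation: it is $\Theta(nk+n\log(n/\delta))$, unless $k$ is within a polylogarithmic factor of $n$.

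## 1 Introduction

Data summarization asks for a few records that represent a large collection, and $k$-center clustering is a standard way to choose them. For images or text, reliable distances may be unavailable, although a crowd worker or a classifier can judge whether one pair of records is more alike than another. Addanki, Galhotra and Saha [1] model such judgments by a *quadruplet oracle*. In their probabilistic noise model, errors are random but persistent.

Let $m$ be the size of the smallest optimal cluster, let $\delta\le 1/2$ be the failure probability, and put $L=\lceil\log_2(n/\delta)\rceil$. Theorem 4.4 of [1] gives a constant approximation (206 in the proof) when $p\le0.4$ and $m=\Omega(L^3/\delta)$. It uses $O(nkL+n^2kL^2/m^2)$ queries. The following example shows that some hypothesis is needed.

**Example 1.1.** Four records form two pairs that are far from each other, and $k=3$. One pair is at distance 1 and the other at a huge distance $M$. Only one comparison depends on which pair is which. So on one of the two instances, any algorithm has approximation ratio at least $M$ with probability at least $p$.

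We must therefore open extra centers or assume that clusters are not tiny. In this paper we determine how much of either is needed, and how many queries it takes.

### 1.1 Our Contributions

Our algorithms work for every fixed $p<1/2$ and run in time polynomial in $n$ and $1/\delta$. Below, $C$ is a sufficiently large constant.

| Algorithm | Hypothesis | Centers | Ratio | Queries |
|---|---|---|---|---|
| [1] | $m=\Omega(L^3/\delta)$ | $k$ | $O(1)$ | $O(nkL+n^2kL^2/m^2)$ |
| [16] (coreset) | none | $k\,\mathrm{polylog}\,n$ | $O(1)$ | $nk\,\mathrm{polylog}\,n$ |
| Theorem 4.2(a) | none | $k+O(\log(1/\delta))$ | 2 | $nkL^{O(1)}$ |
| Theorem 4.2(b) | $m\ge C\log(1/\delta)$ | $k$ | 2 | $nkL^{O(1)}$ |
| Theorem 5.3 | none | $k+O(L)$ | 2 | $O(nk+nL)+k^2L^{O(1)}$ |
| Theorem 5.4 | $m\ge C\sqrt{\log(1/\delta)}$ | $k$ | 14 | $O(nk+nL)+k^2L^{O(1)}$ |

(i) **$k$-center with few centers.** Theorem 4.2 attains the ratio 2, which is NP-hard to beat with $k$ centers even when distances are known [13]. Neither the number of extra centers nor the required cluster size depends on $n$ or $k$. For example, $k+O(1)$ centers suffice with probability $0.99$.

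(ii) **$k$-center with few queries.** Theorems 5.3 and 5.4 use an optimal number of queries when $2\le k\le n/L^{c}$, for an absolute constant $c$. Theorem 5.4 improves the hypothesis, the ratio and the query bound of [1] at once.

(iii) **Lower bounds.** Theorem 6.1 shows the following.

- Any finite ratio needs $\Omega(\log(1/\delta))$ extra centers, when $k$ is at least of that order.
- With $k$ centers, any finite ratio needs $m=\Omega(\sqrt{\log(1/\delta)})$, and any ratio below 3 needs $m=\Omega(\log(1/\delta))$.
- Any finite ratio needs $\Omega(nk+nL)$ queries.

### 1.2 Other Related Work

Galhotra, Raychaudhury and Sintos [8] obtain constant approximations using $nk\,\mathrm{polylog}\,n$ comparisons and $k^2\,\mathrm{polylog}\,n$ exact distances. The closest work is by Raychaudhury et al. [16], who reduce the number of exact distances and build the coreset in the table from comparisons alone. Analogous coresets for $k$-median and $k$-means appear in [15]. We use the model of [1], with a common error rate. The model stated in [15] also allows the rate to vary between queries.

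With persistent errors, one can sort with maximum dislocation $O(\log n)$, and this is optimal [2, 9, 10]. Our sorting routines use the shrinking windows of [9] and the maximum-likelihood ordering of [2]. We prove a sharper guarantee at a single threshold.

We also borrow several standard ideas:

- farthest-first traversal [11] and the threshold greedy algorithm [12];
- sampling and pruning [5], and parametric search [14];
- testing a distance against a fixed set of distances [1, 15];
- adding noise to make adaptive reuse of data safe [4].

Our lower bounds adapt arguments used for noisy comparisons [7, 9] and same-cluster queries [3].

## 2 Preliminaries

Let $V$ be a set of $n\ge2$ points with an unknown metric $d$. An *edge* is an unordered pair of distinct points.

**Problem 2.1 ($k$-center).** Find centers $S\subseteq V$ and a map $\pi:V\to S$ that fixes each center. This solution *uses* the edges $\{v,\pi(v)\}$ for $v\notin S$, and its radius is their largest length. OPT is the least radius attainable with $k$ centers.

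All ratios are measured against OPT, even when we open more centers. Fix an optimal clustering and put $r=2\,\mathrm{OPT}$. An edge is *short* if its length is at most $r$, and *long* otherwise. Every edge inside an optimal cluster is short. A solution is *good* if it uses only short edges.

### 2.1 Noise Model

Each edge has a hidden key $\kappa(e)$, with $\kappa(e)<\kappa(f)$ whenever $d(e)<d(f)$. A query returns $A(e,f)=-A(f,e)\in\{\pm1\}$. This equals $\operatorname{sgn}(\kappa(e)-\kappa(f))$ with probability $1-p$, and is a fair coin if the keys agree. So equal distances may be ordered by any fixed rule or compared at random.

Answers are independent over unordered pairs of edges and never change. We set $A(e,e)=0$. The algorithms know only a bound $p\le p_0<1/2$, and hidden constants may depend on $p_0$.

### 2.2 Reusing Persistent Answers

Edges chosen using earlier answers are correlated with the errors in those answers. We control this correlation by hiding most of each answer from the algorithm.

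**Definition 2.2.** A $(\lambda,\varepsilon)$-*oracle* is an antisymmetric table of signs, independent over unordered pairs of edges, such that for some $\lambda'\ge\lambda$ and all $e,f$,
$$\bigl|\mathbf E A(e,f)-\lambda'\operatorname{sgn}(\kappa(e)-\kappa(f))\bigr|\le\varepsilon\lambda .$$
We call $\lambda$ its *strength*. The given oracle is a $(1-2p_0,0)$-oracle.

A *copy* of $A$ with weight $\beta$ multiplies the answer for each unordered pair by an independent private sign of mean $\beta$, drawn once.

**Lemma 2.3.** Let $A_1,A_2,\dots$ be finitely many copies of a $(\lambda,\varepsilon)$-oracle, with weights $\beta_j$ of sum at most $\lambda/2000$. Conditioned on all the other copies, $A_j$ is a $(\beta_j\lambda,\varepsilon+10^{-3})$-oracle.

When a step has its own copy, and its input depends only on other copies and private coins, we may therefore treat that input as fixed. The proofs of all statements are in the Appendix.

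## 3 Sorting Distances

In this section every oracle is a $(\lambda,10^{-3})$-oracle, and $\eta\le1/2$. A *cut* divides edges into *low* ones, whose keys are at most some value, and *high* ones. The division into short and long edges is a cut.

Suppose that a set has $a$ low edges. An ordering of it is $D$-*accurate* at the cut if all positions up to $a-D$ hold low edges and all positions beyond $a+D$ hold high edges.

**Algorithm 1: Sort$(E,\eta)$.** Let $D=\Theta(\lambda^{-5}\log(1/\eta))$ be a sufficiently large even integer. Start from any order. For $i=\lceil\log_2|E|\rceil,\dots,1$, put $w=2^iD$ and make two passes, each with its own copy of weight $\lambda/(10^4i^2)$. A pass does the following.

1. Split the order into blocks. The first pass splits after the multiples of $8w$, and the second after the odd multiples of $4w$.
2. Score each edge by its average answer against $s_i=\Theta(\lambda^{-4}i^4\log(w/\eta))$ independent uniform edges of its block.
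3. Rearrange each block by increasing score.

**Lemma 3.1.** Sort uses $|E|\,(\lambda^{-1}\log(|E|/\eta))^{O(1)}$ queries. For each fixed cut, its output is $D$-accurate with probability at least $1-\eta$.

By a union bound, the output is accurate at all cuts with probability at least $1-n^2\eta$. In that case
$$\operatorname{pos}(f)\ge\operatorname{pos}(e)+2D\quad\Longrightarrow\quad\kappa(e)\le\kappa(f),\tag{1}$$
since otherwise accuracy fails at the cut $\kappa(f)$.

An *inversion* is a pair in which a high edge precedes a low edge. Accuracy allows about $D^2$ inversions. For very small clusters we need fewer.

**Lemma 3.2.** Using two copies of constant strength and $|E|\log^{O(1)}(|E|/\eta)$ queries, one can order $E$ so that, for each fixed cut, there are $O(\log(1/\eta))$ inversions with probability at least $1-\eta$.

Finally, we use sets of edges as thresholds. For a *reference* set $R$, let $q_R(e)$ be the average of $A(e,f)$ over $f\in R$. We say that $R$ *accepts* $e$ if $q_R(e)<\lambda/2$.

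**Lemma 3.3.** A fixed set $R$ with $|R|\ge50\lambda^{-2}\ln(n^2/\eta)$ is *reliable* with probability at least $1-\eta$. This means that, for every edge $e$:

- if $\kappa(e)$ is at most every key in $R$, then $q_R(e)\le\lambda/4$;
- if $\kappa(e)$ exceeds every key in $R$, then $R$ does not accept $e$.

In particular, a reliable reference of long edges accepts every short edge. A reliable reference of short edges accepts only short edges.

## 4 k-Center Clustering with Few Centers

**Overview.** If we could recognize short edges, we would repeatedly open an uncovered point and remove its short neighbors. We instead sort the edges at a sample and locate $r$ approximately in that order. We open only points that have no edge of doubtful status. We might place $r$ too low, but in that case the search has already found a good solution, which we keep as a fallback.

Let $T=\lceil\log_2n\rceil$ and $\eta=\delta/(10n^4)$. By Lemma 2.3, we can take $2T+1$ *weak* copies of strength $\Theta(1/T)$ and one *strong* copy of constant strength. For the weak copies, let $D$ be as in Lemma 3.1, and let $\ell>D$ be large enough for Lemma 3.3. Put
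$$b=\ell+2D=L^{O(1)},\qquad N=40b+\lceil8k\ln(n+1)+8\ln(1/\eta)\rceil .$$

**Greedy$(R)$.** Scan $V$. If $R$ accepts an edge from the current point to an open center, assign the point along that edge. Otherwise open the point. Stop and *fail* upon opening $k+1$ points.

**Color$(Q)$.** Sort all edges with an endpoint in $Q$. Split the order into blocks $P_1,\dots,P_J$ of length $b$ and a shorter remainder $P_{J+1}$. For $t\le J$, let $R_t$ consist of the first $\ell$ edges of $P_t$.

By binary search, find $t\in\{0,\dots,J\}$ such that Greedy$(R_t)$ fails and Greedy$(R_{t+1})$ succeeds. Here index $0$ counts as a failure and index $J+1$ as a success. Color the blocks up to $P_{t-2}$ *green*, the blocks from $P_{t+4}$ on *red*, and the others *grey*. If there are red edges, save the *record*
$$(G,R',R'')=(\text{Greedy}(R_{t+1}),\,R_{t+2},\,R_{t+3}).$$
Each call has two weak copies of its own, one for sorting and one for all tests against its references.

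**Open$(Q)$.** A point is *clean* if it lies on no grey edge. Scan the clean points of $Q$. If such a point is still in the set $W$ of unassigned points, open it and assign to it its green neighbors in $W$. Remove all these points from $W$.

**Algorithm 2: Few-Centers.** The algorithm has two variants, (a) and (b).

1. Set $W=V$. While $|W|>N$, for at most $T$ rounds, draw a uniform $N$-subset $Q\subseteq W$ and run Color$(Q)$ and Open$(Q)$.
2. If $|W|>N$, go to line 5. Otherwise sort the edges with an endpoint in $W$, using the strong copy and failure probability $\delta/2$. Let $D_0=O(\log(1/\delta))$ be the resulting accuracy.
3. Try each integer $\tau$ from $-D_0$ up to the number of sorted edges, always starting from the state left by line 1. Color positions up to $\tau$ green, positions in $(\tau,\tau+2D_0]$ grey, and the rest red. Run Open$(W)$, which leaves at most $4D_0$ points.
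   - (a) Open these points. Call $\tau$ *feasible* if there are at most $k+4D_0$ centers in all.
   - (b) Open a smallest $Y\subseteq V$ such that each of these points is in $Y$ or has a green edge to $Y$, and assign them accordingly. Call $\tau$ *feasible* if there are at most $k$ centers in all.
4. Let $F$ be the solution for the smallest feasible $\tau$, if there is one.
5. If no record was saved, return $F$. Otherwise sort the union of the sets $R''$ with the last weak copy, and select a record whose $R''$ contains the first edge. Return $F$ if it exists and $R'$ accepts every edge it uses. Otherwise return $G$.

**Theoretical Guarantees.** The next lemma explains the role of the records.

**Lemma 4.1.** Suppose that the order in Color satisfies (1) and that its references are reliable. Then:

1. Every green edge is short.
2. If some red edge is short, then all edges of $R''$ are short.
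3. If $R''$ has a short edge, then all edges of $R'$ are short.
4. If $R'$ has a short edge, then $G$ is good.

**Theorem 4.2.** Algorithm 2 uses $nkL^{O(1)}$ queries. With probability at least $1-\delta$, it returns a solution of radius at most $2\,\mathrm{OPT}$ with

- (a) at most $k+O(\log(1/\delta))$ centers, on every instance;
- (b) at most $k$ centers, if $m\ge C\log(1/\delta)$.

## 5 k-Center Clustering with Few Queries

### 5.1 General Instances

**Overview.** Farthest-first traversal of a sample gives a growing sequence of center sets and a decreasing sequence of references. We do not know where $r$ falls in this sequence. So for most points we certify an assignment at every stage at once, using $O(k+L)$ queries per point. The few remaining points are handled recursively, and they determine the stage.

We use six copies of equal constant strength $\lambda$. Each recursion depth $h=0,1,2$ has one copy for sorting and one for tests against references. Keep $\eta=\delta/(10n^4)$. Lemmas 3.1 and 3.3 now allow $D,\ell=O(L)$, and we again put $b=\ell+2D$.

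Let $K$ be the least integer above $k+10b$ with $K\equiv1\pmod b$. If $n\le K$, we open every point. Otherwise put
$$\psi=(n/K)^{1/3},\qquad N=\lceil\psi L(2K\ln n+\ln(1/\eta))\rceil ,$$
and call Extend$(\{v\},V\setminus\{v\})$ for an arbitrary $v$.

**Traverse.** We are given centers $S$, a sample $Q$, and an order on the edges joining $Q$ to $Q\cup S$. The *link* of an unopened point of $Q$ is its earliest edge to a current center. In step $i$, take the latest link $g_i$ and open its unopened endpoint. Let $S_t$ be the center set after $tb$ steps, and let
$$R_t=\{g_i:(t-1)b<i\le(t-1)b+\ell\}.$$
A *certificate* for $(v,t)$ is a center $s\in S_t$ such that $\{v,s\}$ is accepted by some $R_{t'}$ with $t'\ge t$.

**Algorithm 3: Extend$(S,W)$.** This assigns $W$ to a set of at most $K$ centers containing $S$.

1. If $|S|+|W|\le K$, open $W$ and return. If $|S|=K$, assign $W$ arbitrarily and return.
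2. Draw a uniform subset $Q\subseteq W$ of size $\min(N,|W|)$. Sort the edges joining $Q$ to $Q\cup S$.
3. Put $J=(K-|S|)/b$ and run Traverse for $Jb$ steps.
4. Run Certify on each point of $W\setminus Q$. Let $U$ be the set of points where it fails.
5. Let $F_t=\text{Extend}(S_t,U)$, computed only when needed. Say that $t$ *passes* if $t\le2$ or $R_{t-2}$ accepts every edge used by $F_t$. By binary search, find a passing $t\in\{1,\dots,J\}$ such that $t=J$ or $t+1$ does not pass.
6. Return $F_t$, extended as follows. Assign $Q\setminus S_t$ by the links after step $tb$, and assign $W\setminus(Q\cup U)$ by the certificates for $t$.

**Certify.** We use *median elimination* [6]. Given sampling access to $z$ distributions on $[-1,1]$, it takes $O(z/\epsilon^2)$ samples. With probability at least $7/8$, it selects a distribution whose mean is within $\epsilon$ of the smallest mean. For a fixed answer table, comparing $e$ with a uniform edge of $R_t$ gives a sample of mean $q_{R_t}(e)$.

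A *search* for $(v,t)$ lists $S_t$ from newest to oldest and splits the list into groups $\Gamma_0,\Gamma_1,\dots$. Group $\Gamma_u$ has $2^ub$ centers, except that the last group may be smaller. Put
$$\theta_i=\frac\lambda4\Bigl(1+\frac1{i+1}\Bigr),\qquad i\ge1 .$$
*Trial* $(u,i)$ runs median elimination on the edges from $v$ to $\Gamma_u$, with $\epsilon=\theta_i-\theta_{i+1}$. It then computes $q_{R_t}$ exactly for the selected edge, and succeeds if the value is at most $\theta_i$. The search runs the trials in a fixed order of nondecreasing $u+i$ until one succeeds.

A center found in $\Gamma_u$ is a certificate for all stages in $(t-2^u,t]$. An *attempt* starts at $t=J$. It repeatedly searches and replaces $t$ by $t-2^u$, until $t\le0$. Certify makes up to $\lceil\log_2(n/\eta)\rceil$ attempts and stops at the first completed one. Each attempt is abandoned after $c'K$ queries, for a large constant $c'$.

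**Theoretical Guarantees.** Let $\operatorname{waste}(S)$ be $|S|$ minus the number of optimal clusters that $S$ meets, so that $|S|\le k+\operatorname{waste}(S)$. Call $v\in W$ *regular* if, for every $t$, either $v\in S_t$ or $v$ has an edge to $S_t$ whose key is at most every key in $R_t$.

**Lemma 5.1.** If the order in line 2 satisfies (1), then:

1. Every key in $R_{t+1}$ is at most every key in $R_t$.
2. Every link after step $tb$ has key at most every key in $R_t$. In particular, all points of $Q$ are regular.
3. If $R_t$ has a long edge and $t'\ge t$, then $\operatorname{waste}(S_{t'})\le\operatorname{waste}(S)+(t'-t+2)b$.

**Lemma 5.2.** Fix an answer table for which all $R_t$ are reliable. For a regular $v\in W\setminus Q$, an attempt run without the cutoff completes after $O(K)$ queries in expectation.

**Theorem 5.3.** On every instance, with probability at least $1-\delta$, Algorithm 3 returns a solution with $k+O(L)$ centers and radius at most $2\,\mathrm{OPT}$, using $O(nk+nL)+k^2L^{O(1)}$ queries.

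### 5.2 Small Optimal Clusters

We now remove the extra centers. A single edge between two centers may be misplaced in the order, so we look at many two-edge paths between them. Let $I=O(\log(1/\delta))$ be the inversion bound of Lemma 3.2 for failure probability $\delta/2$. Put $j=\lceil\sqrt I\rceil$ and $m_0=2j+3$.

**Algorithm 4: Merge.**

1. Compute $(S,\pi)$ by Theorem 5.3 with failure probability $\delta/2$. If $|S|\le k$, return it.
2. Form $X$ by keeping $m_0$ points of each group $\pi^{-1}(s)$, including $s$. Keep smaller groups entirely.
3. Order the edges joining $S$ to $X$ by Lemma 3.2, using two further copies.
4. For distinct $s,s'\in S$, let $\Delta(s,s')$ be the $(j+1)$-st smallest value of $\max(\operatorname{pos}\{s,x\},\operatorname{pos}\{x,s'\})$ over $x\in X\setminus\{s,s'\}$.
5. Choose $k$ points of $S$ by farthest-first traversal under $\Delta$. Assign the group of each other $s\in S$ to the chosen point nearest to $s$ under $\Delta$.

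**Theorem 5.4.** If $m\ge C\sqrt{\log(1/\delta)}$, then with probability at least $1-\delta$, Algorithm 4 returns at most $k$ centers with radius at most $14\,\mathrm{OPT}$, using $O(nk+nL)+k^2L^{O(1)}$ queries.

## 6 Lower Bounds

The first two bounds below allow any number of queries. They extend Example 1.1: every acceptable solution uses an edge that can be made too long by changing only a few comparisons.

**Theorem 6.1.** Fix $0<p<1/2$ and $\alpha\ge1$. Consider an algorithm that, with probability at least $1-\delta$, returns a solution of radius at most $\alpha\,\mathrm{OPT}$. The constants below depend only on $p$.

- (a) Let $k\ge j+4$ and $n\ge2k$. If it does so on all instances with at most $k+j$ centers, then $j+1=\Omega(\log(1/\delta))$.
- (b) Let $k\ge3$ and $n>km$. If it does so with at most $k$ centers whenever all optimal clusters have size at least $m$, then $m=\Omega(\sqrt{\log(1/\delta)})$. If also $\alpha<3$, then $m=\Omega(\log(1/\delta))$.
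- (c) Let $n\ge64$ and $2\le k\le n/4$. It needs $\Omega(nk+nL)$ queries, even if it may open $n/4$ centers and all optimal clusters have size at least $\lfloor n/(2k)\rfloor$.

## 7 Conclusion

We determined, up to constant factors, the number of extra centers and the cluster sizes that $k$-center requires under persistent probabilistic noise. We also determined the query complexity when $k$ is not close to $n$.

Two gaps remain. We do not know whether the guarantees of Theorem 4.2 can be obtained within the query bound of Theorem 5.3. Also, for cluster sizes well between $\sqrt{\log(1/\delta)}$ and $\log(1/\delta)$, we know only that the best ratio lies between 3 and 14.

## A Sorting Distances

We use Hoeffding's inequality in the following form. An average of $z$ independent variables in $[-1,1]$ exceeds its mean by at least $x$ with probability at most $e^{-zx^2/2}$. The same bound holds for the lower tail and for sampling without replacement.

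**Proof of Lemma 2.3.** The conditioning acts separately on each pair of edges, so distinct pairs stay independent. For one pair, it changes the log-odds of the original answer by at most
$$\sum_i\ln\frac{1+\beta_i}{1-\beta_i}\le3\sum_i\beta_i .$$
A sign with log-odds $x$ has mean $\tanh(x/2)$. So the mean changes by at most $\frac32\sum_i\beta_i\le10^{-3}\lambda$. The conditional mean of $A_j$ is $\beta_j$ times that of the original answer. ∎

**Proof of Lemma 3.1.** The query bound follows by summing the $s_i$. Fix a cut with $a$ low edges. We show that round $i$ turns a $w$-accurate order into a $w/2$-accurate one, except with probability $\eta2^{-i}$. This suffices, since the first round has $w\ge|E|$ and the last has $w/2=D$.

*One block.* Consider a block of $z\le8w$ edges, $c$ of them low. We claim that a pass makes it $w/4$-accurate with high probability. This is automatic if $z\le w/4$, so assume $z>w/4$.

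By Lemma 2.3, the pass uses a $(\lambda_i,0.002)$-oracle with $\lambda_i=\lambda^2/(10^4i^2)$. Let $\lambda_i'\ge\lambda_i$ be as in Definition 2.2. Let $\sigma(e)$ be the average of $\operatorname{sgn}(\kappa(e)-\kappa(f))$ over the edges $f$ of the block.

Apply Hoeffding's inequality with deviation $\lambda_i/200$, first to the average answer over the whole block and then to the sample. The score of $e$ is within $0.012\lambda_i<\lambda_i/64$ of $\lambda_i'\sigma(e)$, except with probability
$$2\exp(-\Omega(w\lambda^4/i^4))+2\exp(-\Omega(s_i\lambda^4/i^4))\le\frac{\eta2^{-i}}{32w}.\tag{2}$$
The inequality holds when the constants in $D$ and $s_i$ are large enough.

A high edge $e$ has $z\sigma(e)\ge2c-z$. Each of the $c-w/4$ edges $f$ of smallest key has $z\sigma(f)\le2c-z-w/4$. Hence $\sigma(e)-\sigma(f)\ge1/32$, and if all scores are accurate then all these $f$ precede $e$. Together with the symmetric argument for low edges, this proves the claim.

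*One pass.* Suppose that the order is $w'$-accurate for an integer $0<w'\le5w/4$. Only blocks meeting the zone $(a-w',a+w']$ can contain both kinds of edge, and there are at most two such blocks. Suppose that they become $w/4$-accurate.

Take a block that starts just after position $u$, has $c$ low edges, and has a high edge. Then $u+c\ge a-w'$, so after the pass its high edges lie beyond $a-w'-w/4$. By symmetry, the new order is $(w'+w/4)$-accurate. If the zone meets only one block, then that block has $u+c=a$, and the new order is $w/4$-accurate.

*One round.* Boundaries of different passes are at least $4w$ apart. So at most one pass splits the zone $(a-5w/4,a+5w/4]$. The accuracy therefore goes either $w\to w/4\to w/2$ or $w\to5w/4\to w/4$. At most $32w$ scores matter in the round, so (2) completes the proof. ∎

**Proof of Lemma 3.2.** Run Sort with the first copy and failure probability $\eta/2$. Define a partial order by $e\lhd f$ if $\operatorname{pos}(f)\ge\operatorname{pos}(e)+2D$. With the second copy, query the at most $2D|E|$ incomparable pairs. Return a linear extension that maximizes the sum of $A(f,e)$ over incomparable pairs with $e$ before $f$.

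A down-set of $\lhd$ is determined by its first missing position and a subset of the next $2D$ positions. So dynamic programming over down-sets finds this extension in time $\mathrm{poly}(|E|)\,2^{O(D)}$.

Assume that the first order is accurate at the cut. Then no high edge precedes a low edge in $\lhd$. Let $\mathcal I$ be the set of inversions $(e,f)$ of the output, with $e$ high. These pairs are incomparable, so they involve only the $z\le6D$ edges originally at positions in $(a-3D,a+3D]$.

Move all low edges to the front, keeping the order within each kind. This gives another linear extension and reverses exactly the pairs in $\mathcal I$. By optimality,
$$\sum_{(e,f)\in\mathcal I}A(e,f)\le0 .$$
For a fixed set of $i$ high–low pairs, each term has mean at least $\lambda/2$. So this inequality has probability at most $e^{-i\lambda^2/8}$.

We now count the possible sets. As a bipartite graph, $\mathcal I$ has nested neighborhoods. It is therefore determined by its degrees: a high edge of degree $c$ is adjacent to the $c$ low edges of largest degree. With $y=\lambda^2/32$, the number of possibilities of size $i$ is at most
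$$\binom{2i+z}{z}\le(1+y)^{2i+z}y^{-z}\le e^{i\lambda^2/16}(64/\lambda^2)^z .$$
Summing over $i\ge I$ gives $\Pr[|\mathcal I|\ge I]\le\eta/2$ for some $I=O(D)$. ∎

**Proof of Lemma 3.3.** In the first case $\mathbf E\,q_R(e)\le0.001\lambda$, and in the second $\mathbf E\,q_R(e)\ge0.999\lambda$. Apply Hoeffding's inequality with deviation $\lambda/5$ and take a union bound over $e$. ∎

## B k-Center: Few Centers

**Proof of Lemma 4.1.** If all edges of $R_t$ are long, then the points opened by Greedy$(R_t)$ are pairwise joined by long edges. They lie in distinct optimal clusters, so the run succeeds. A failed run therefore shows that $R_t$ has a short edge, and (1) gives part 1.

By (1), every key in a reference is at most every key in a later block. This gives parts 2 and 3. It also shows that if $R'$ has a short edge, then all edges of $R_{t+1}$ are short. In that case $R_{t+1}$ accepts only short edges, which gives part 4. ∎

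**Proof of Theorem 4.2.** We require the following events.

- In each round, the order satisfies (1) and all references are reliable.
- The orders in lines 2 and 5 are accurate at the cut between short and long edges.
- In each round, for every set $S'$ of at most $k$ points, if more than half of $W$ is farther than $r$ from $S'$, then so are more than $N/4$ points of $Q$.

The last event fails in a given round with probability at most $(n+1)^ke^{-N/8}\le\eta$. The total failure probability is at most $T(2n^2+1)\eta+\eta+\delta/2\le\delta$. Assume that all the events hold.

*Case 1: some round of line 1 colors a short edge red.* By Lemma 4.1(2), the set sorted in line 5 has at least $\ell>D$ short edges. So its first edge is short. By parts 3 and 4, the selected $R'$ consists of short edges and the selected $G$ is good. If $F$ is returned, then $R'$ accepts all its edges, so $F$ is good too.

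*Case 2: no round of line 1 colors a short edge red.* At a clean point of $Q$, the green edges are then exactly the short ones. So the open centers $S$ lie in distinct optimal clusters, and $W=\{v:d(v,S)>r\}$ throughout line 1.

A round has at most $5b$ grey edges, so it leaves at most $10b\le N/4$ points of $Q$ in $W$. By the sampling event, each round at least halves $W$. Hence line 1 ends with $|W|\le N$.

Let $a$ be the number of short edges sorted in line 2, and consider $\tau=a-D_0$. Green edges are short and red edges are long. So after Open$(W)$, the centers still lie in distinct optimal clusters, and the remaining points lie in clusters without a center. This shows that $\tau$ is feasible in variant (a).

In variant (b), choose $C$ so that $m>4D_0$. Every optimal cluster then has a clean point. Its edges to the remaining points of that cluster were sorted in line 2, are short, and are not grey, so they are green. One point for each cluster without a center therefore suffices for $Y$, and $\tau$ is feasible.

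The smallest feasible $\tau$ is thus at most $a-D_0$. Its green edges are short, so $F$ exists and is good. If line 5 returns $G$ instead, then $R'$ did not accept some short edge. So $R'$ contains a short edge, and $G$ is good by Lemma 4.1(4).

In both cases the output is good. It respects the bound on centers, because $F$ is feasible and $G$ has at most $k$ centers.

There are $O(T)$ sorts, each of $nkL^{O(1)}$ edges, and $O(T\log n)$ greedy runs, each of $O(nk\ell)$ queries. The final test costs at most $n\ell$ queries. The set $Y$ is found by dynamic programming over the subsets of at most $4D_0$ points, in time polynomial in $n$ and $1/\delta$. ∎

## C k-Center: Few Queries

**Proof of Lemma 5.1.** Links only move earlier, and different unopened points have different links. So the positions of $g_1,g_2,\dots$ strictly decrease, and all links after step $tb$ precede $g_{tb}$. Parts 1 and 2 follow from (1), since $b-\ell=2D$.

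For part 3, let $i\le(t-2)b$. Every edge from the point opened in step $i$ to an earlier center has position at least $\operatorname{pos}(g_i)$. This is at least $2D$ beyond every edge of $R_t$, so all these edges are long. The point therefore lies in a new optimal cluster and adds no waste. Each later step adds at most one. ∎

**Proof of Lemma 5.2.** Consider one search. Its trials are independent, because the table is fixed. Regularity gives an edge with $q_{R_t}\le\lambda/4$. Every trial on that edge's group succeeds with probability at least $7/8$, so the search ends almost surely.

Let $(u^*,i^*)$ be the first successful trial. Trial $(u,i)$ costs $O(2^ubi^4)$ queries. Summing over $u+i\le u^*+i^*$, the search costs $O(2^{u^*+i^*}b)$.

We claim that $\mathbf E[2^{i^*}\mid u^*=u]<3$. Let $a_u$ be the probability of reaching trial $(u,1)$. Suppose that trial $(u,i)$ can succeed for some $i\ge2$. Then some edge to $\Gamma_u$ has value at most $\theta_i$. For $i'<i$ we have $\theta_i\le\theta_{i'+1}$, so trial $(u,i')$ succeeds with probability at least $7/8$. Hence
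$$\Pr[u^*=u,\ i^*=i]\le a_u8^{-(i-1)},\qquad\Pr[u^*=u]\ge\tfrac78a_u .$$
The claim follows, since $2+\frac87\sum_{i\ge2}2^i8^{-(i-1)}<3$.

So, given the earlier searches, a search has expected cost $O(b\,\mathbf E\,2^{u^*})$. Over an attempt, the values $2^{u^*}$ before the last search sum to at most $J-1$, and the last value is at most $K/b+1$. Their total is at most $2K/b$, so the expected cost is $O(K)$. ∎

**Proof of Theorem 5.3.** For the analysis, imagine making the recursive call for every $t$. The input of each such call depends only on private coins and the copies of smaller depths. We require four events in each call of depth at most 2.

- *The order satisfies (1).* This fails with probability at most $n^2\eta$.
- *All references are reliable.* This fails with probability at most $n\eta$.
- *At most $|W|/(\psi L)$ points are irregular.* This follows from Lemma 5.1 if $Q=W$. Otherwise, note that the irregular set is determined by the sequence of opened points and their links, for which there are at most $n^{2K}$ possibilities. By Lemma 5.1, $Q$ avoids the irregular set. It avoids a fixed set of more than $|W|/(\psi L)$ points with probability at most $e^{-N/(\psi L)}\le\eta n^{-2K}$. So this event adds failure probability at most $\eta$.
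- *Certify succeeds on all regular points of $W\setminus Q$, using at most $4|W|$ attempts on them.* By Lemma 5.2 and Markov's inequality, each such attempt completes with probability at least $1/2$. So some regular point fails with probability at most $\eta$. By Hoeffding's inequality, there are more than $4|W|$ attempts with probability at most $e^{-|W|/2}$. This is at most $\eta$, since Certify runs only when $|W|>N$.

Under these events, $|W|\le n/(\psi L)^h$ at depth $h$. At depth 2 this is at most $\psi K\le N$. Then $Q=W$ and $U=\emptyset$, so calls of depth 3 return at once. There are at most $2n^2$ calls of depth at most 2, so the total failure probability is at most $2n^2(n^2+n+3)\eta\le\delta$.

*Correctness.* We show by downward induction on $h$ that a call of depth $h$ with $\operatorname{waste}(S)\le4bh$ uses only short edges. The initial call has waste zero, and the claim is trivial at depth 3. Let $h\le2$. Then $|S|\le k+8b<K$, so line 1 makes no arbitrary assignment. Lemma 5.1(3) and induction give:

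> (∗) If $t\le2$, or if $R_{t-2}$ has a long edge, then $F_t$ uses only short edges.

Let $t$ be the stage chosen in line 5. Either (∗) applies, or $R_{t-2}$ consists of short edges and accepts every edge used by $F_t$. In both cases $F_t$ uses only short edges.

Next, suppose that $R_t$ has a long edge. If $t=J$, then Lemma 5.1(3) gives $K=|S_J|\le k+10b$, a contradiction. If $t<J$, then $t+1$ does not pass, so $t\ge2$. By Lemma 5.1(1), all edges of $R_{t-1}$ are long. By (∗), $F_{t+1}$ uses only short edges, and $R_{t-1}$ accepts them all. So $t+1$ passes, again a contradiction.

Thus all edges of $R_t$, and of all later references, are short. The links used in line 6 are short by Lemma 5.1(2), and the certificate edges are short by reliability. This completes the induction.

*Queries.* Binary search makes $O(L)$ recursive calls, so $O(L^h)$ calls are actually made at depth $h\le2$. In one call, line 4 makes $O(|W|)$ attempts, including those on irregular points, and costs $O(|W|K)$. The tests in line 5 cost $O(L|U|\ell)=O(|W|K)$. Over all calls, these costs sum to $O(nK)$.

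The $O(L^2)$ sorts each involve $O(N^2)$ edges. Their total cost is
$$\psi^2K^2L^{O(1)}=(nK)^{2/3}\bigl(K^2L^{O(1)}\bigr)^{1/3}\le nK+K^2L^{O(1)} .$$
Since $K=k+O(L)$, the stated bound follows. Stopping any run that exceeds it makes it a worst-case bound. ∎

**Proof of Theorem 5.4.** Choose $C$ so that $m\ge m_0$. Then $|X|\ge m_0$, so $\Delta$ is well defined. Consider the cut whose low edges are those of length at most $3r$. Let $a$ be the number of low edges ordered in line 3.

With probability at least $1-\delta$, the solution $(S,\pi)$ is good and there are at most $I$ inversions. The number of high edges in the first $a$ positions equals the number of low edges after them. These two sets form inversions with each other, so this common number is at most $\sqrt I\le j$.

For fixed $s,s'$, the paths $s,x,s'$ are edge-disjoint. If $\Delta(s,s')\le a$, then $j+1$ of these paths lie within the first $a$ positions. One of them has only low edges, so $d(s,s')\le6r$.

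Now suppose that $s$ and $s'$ lie in the same optimal cluster. We claim that at least $m_0$ points of $X$ are within $3r$ of both. This is clear if the cluster is contained in $X$. Otherwise take a point $v\notin X$ of the cluster. Its group has $m_0$ points in $X$, all within $2r$ of $v$, which proves the claim. So at least $2j+1$ paths have only low edges. At most $j$ of them have an edge beyond position $a$. Hence $\Delta(s,s')\le a$.

Suppose that some unchosen $s$ had $\Delta>a$ to all $k$ chosen points. By the farthest-first rule, these $k+1$ points would pairwise have $\Delta>a$. This is impossible, since two of them share an optimal cluster. So each $s\in S$ is within $6r$ of its final center, and the radius is at most $7r=14\,\mathrm{OPT}$.

Line 3 orders at most $K^2m_0$ edges and costs $k^2L^{O(1)}$ queries. ∎

## D Lower Bounds

**Proof of Theorem 6.1.** Put $\rho=p/(1-p)$ and fix $M>\max(3,\alpha)$. The arguments apply whether equal distances are compared at random or by a fixed order.

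Every answer has probability in $[p,1-p]$. So if two instances differ in the distribution of at most $I$ answers, every event has probability in the second at least $\rho^I$ times its probability in the first.

Suppose that every acceptable solution of some instance uses one of $z$ *special* edges. Suppose also that, for each special edge, there is an admissible instance that differs in at most $I$ answers and gives that edge length above $\alpha\,\mathrm{OPT}$. On the original instance, some special edge is used with probability at least $1/(2z)$. Therefore
$$\delta\ge\rho^I/(2z).\tag{3}$$

For (a) and (b) we describe a small core instance. We pad it to the given $n$ and $k$ with groups that have internal distances $1/2$ and distance $2M$ to everything else. In (b), each group has at least $m$ points. Each group needs its own center.

*Part (a).* The core consists of $j+2$ pairs, at distance $2M$ from each other. There are $k-j-3$ padding groups. One pair has length $M$ and the others have length 1, so $\mathrm{OPT}=1$.

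An acceptable solution has at most $2j+3$ centers among the $2j+4$ core points, so it uses one of the pairs. Changing which pair has length $M$ affects at most $2j+1$ comparisons. By (3), $\delta\ge\rho^{2j+1}/(2j+4)$.

*Part (b).* The core consists of two sets $B_1,B_2$ of size $m$ and a point $u$. There are $k-2$ padding groups. A solution with two core centers that uses no edge between $B_1$ and $B_2$ must use one of the $2m$ core edges at $u$. These are the special edges.

For general $\alpha$, let distances be $1/2$ within each $B_i$ and $M+1/2$ between the two sets. Put $u$ at distance 1 from one set and $M$ from the other. This is a metric with $\mathrm{OPT}=1$ and optimal clusters of size at least $m$. Exchanging the roles of the two sets affects $m^2$ comparisons. By (3), $\delta\ge\rho^{m^2}/(4m)$.

For $\alpha<3$, choose $0<\epsilon<1$ with $3-\epsilon>\alpha(1+\epsilon)$. Let distances be 1 within each $B_i$ and 3 between the two sets. Choose $x$ and $y$ in different sets. Put $d(u,x)=1+\epsilon$ and $d(u,y)=3-\epsilon$, and give the other special edges length 2.

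A triangle in the core could violate the triangle inequality only if two of its sides had lengths in $\{1,1+\epsilon\}$. The third side of such a triangle has length at most 2, so this is a metric. Here $\mathrm{OPT}=1+\epsilon$, with $u$ joining the set of $x$, and the edge $\{u,y\}$ is too long. Any special edge can be made into $\{u,y\}$ by changing at most four lengths, which affects at most $8m$ comparisons. By (3), $\delta\ge\rho^{8m}/(4m)$.

*Part (c).* Assign each of $k$ labels to $\lfloor n/(2k)\rfloor$ fixed points. Give the other points, called *free*, independent uniform labels. Let distances be 1 within a label and $M$ between labels. Then $\mathrm{OPT}=1$, and an acceptable solution respects the labels.

By fixing its coins, we may assume that the algorithm is deterministic and errs with probability at most $\delta$ on this distribution. Suppose that it makes at most $q$ queries, and put $s=32q/n$. Call a free point *cheap* if it occurs in at most $s$ queries and is assigned to a different point with the same label. There are at least $n/2$ free points and at most $n/4$ centers. At most $n/8$ points occur in more than $s$ queries. So a successful run has at least $n/8$ cheap points.

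First, fix a free point $v$ and all other labels. Couple the run with one in which $v$ is at distance $M$ from every point. In that run, the edges at $v$ in its first $\lfloor s\rfloor$ queries, together with its assignment, reach at most $2s+1$ labels. This set of labels is independent of the true label of $v$.

If the true label is outside the set, the two runs agree until they end or $v$ occurs in more than $s$ queries. So $v$ is cheap with probability at most $(2s+1)/k$. Summing over $v$ gives
$$n/16\le n(2s+1)/k .$$

Second, take a labeling, a successful transcript for it, and a cheap point $v$. Add one modulo $k$ to the label of $v$. The same transcript keeps at least a $\rho^s$ fraction of its probability, and is now a failure.

Since $v$ is not a center, it is the only misassigned point, and its old label is that of $\pi(v)$. So this map from triples to failing pairs of a labeling and a transcript is injective. Summing over all triples gives
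$$\delta\ge\rho^s\,n/16 .$$
The two inequalities give $s=\Omega(k+\log(n/\delta))$, and hence $q=\Omega(nk+nL)$. ∎
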